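\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\THC}{\mathrm{THC}_{\R}}
\newcommand{\bx}{\mathbin{\square}}

\title{The higher Deligne conjecture in genuine equivariant homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Let $G$ be a compact Lie group, $V$ an orthogonal representation of $G$ and $A$ an $E_V$-algebra in genuine $G$-spectra. We prove that the Hochschild object $\Hoch(A)$ is an $E_{V \oplus \R}$-algebra, and that it is terminal among the $E_{V \oplus \R}$-algebras with a Swiss cheese action on $A$. The same holds in $G$-spaces and in modules over a commutative $G$-ring spectrum. As an application, the Real topological Hochschild cohomology of a ring spectrum with anti-involution is an $E_\rho$-ring, where $\rho$ is the regular representation of $C_2$.
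\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The \emph{higher Deligne conjecture} says that the Hochschild object of an $E_n$-algebra $A$, that is the derived endomorphisms of $A$ as an operadic module over itself, is an $E_{n+1}$-algebra. Kontsevich \cite{kontsevich} predicted it in a stronger form, with a universal property expressed through Voronov's Swiss cheese operad \cite{voronov}. Both forms are now theorems: see \cite{mccluresmith,dtt} for $n=1$ and \cite{francis,horel,hkv,lurie,thomas} for general $n$.

In equivariant homotopy theory, the integer $n$ is replaced by a representation $V$ of a group $G$, and the little $n$-disks by the little disks in $V$ \cite{guilloumay,hill}. An \emph{$E_V$-algebra} in genuine $G$-spectra is much more than an $E_{\dim V}$-algebra with an action of $G$. Each finite $H$-subset of $V$, for $H \subset G$, gives it a multiplicative \emph{norm} in the sense of \cite{hhr}. The equivariant Deligne conjecture is the statement that the Hochschild object of an $E_V$-algebra is an $E_{V \oplus \R}$-algebra, with all the norms that this involves. It does not follow from the naturality of the classical theorem, which gives no control over fixed points. Nor can one argue one coordinate at a time, since $V$ need not contain an invariant line.

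Much of the theory of $E_n$-algebras has recently been made equivariant. We now have factorisation homology \cite{horev}, tensor products of operads and additivity \cite{stewart,szczesny}, and monoidal categories of modules \cite{quinnzhu}. The $\infty$-categorical parts of this work are limited to finite groups. Centres are a natural next step. For instance, Hahn and Wilson first built their $E_3$-forms of $\mathrm{BP}\langle n \rangle$ using centres, and they suggested that their construction should have a $C_2$-equivariant analogue \cite{hahnwilson}. As far as we know, the equivariant Deligne conjecture has so far been open even for $G=C_2$ and $V$ the sign representation.

Our main result, Theorem \ref{theoremmain}, proves it for every compact Lie group and every representation, together with Kontsevich's universal property. We construct an $E_{V \oplus \R}$-algebra $Z$, weakly equivalent to $\Hoch(A)$, such that maps $B \to Z$ classify the Swiss cheese actions of $B$ on $A$. From Thomas \cite{thomas} we take the idea that an action should be determined by the operations having a single input in $B$. Our proof of this is different from his, and it is compatible with all the symmetries at once. In the Fulton--MacPherson model, a configuration of at least two points in the open half space can be shrunk onto its barycentre. Away from the relevant faces, this splits off a half line from the space of operations. It follows that the space retracts equivariantly onto those faces, so that the operations with several inputs in $B$ are unique up to a contractible choice.

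Here is the plan of the paper.

Section \ref{sectionpreliminaries} introduces the model categories in which we work and recalls the Fulton--MacPherson and Swiss cheese operads. It ends with the facts we need about cell algebras.

In Section \ref{sectionhochschild} we define the space of actions on $A$ and an explicit Hochschild object. We check that the latter is the derived object of endomorphisms of the module $A$.

Section \ref{sectionconjecture} contains the geometric argument and the proof of Theorem \ref{theoremmain}.

In Section \ref{sectionreal} we take $G=C_2$. We identify the Hochschild object of a ring spectrum with anti-involution with its Real topological Hochschild cohomology, which therefore becomes an $E_\rho$-ring.

\section{Preliminaries}\label{sectionpreliminaries}

We fix a compact Lie group $G$ and a non-zero finite-dimensional orthogonal representation $V$ of $G$. We write $W := V \oplus \R$, with the trivial action on $\R$. Spaces are compactly generated and weak Hausdorff. For a compact Lie group $\Gamma$, a \emph{cofibration} of $\Gamma$-spaces is a retract of a relative cell complex with cells $\Gamma/\Lambda \times D^n$, where $\Lambda$ is any closed subgroup.

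\subsection{Normed model categories}

Let $(\E,\otimes,\one)$ be a complete and cocomplete closed symmetric monoidal category. Assume that it receives a strong symmetric monoidal left adjoint from $G$-spaces. We write $K \otimes X$ for the resulting action of a $G$-space $K$ on an object $X$. Restricting to trivial $G$-spaces gives mapping spaces $\Map(X,Y)$.

We denote the pushout product by $\bx$. Let $\Sigma := \Sigma_{k_1} \times \ldots \times \Sigma_{k_r}$. For a map $i$ of $G \times \Sigma$-spaces and maps $j_1,\ldots,j_r$ in $\E$, we put
\[
	\langle i; j_1^{k_1},\ldots,j_r^{k_r} \rangle := \big( i \bx j_1^{\bx k_1} \bx \ldots \bx j_r^{\bx k_r} \big)/\Sigma.
\]

\begin{definition}\label{definitionnormed}
	We call $\E$ a \emph{normed model category} if it has a cofibrantly generated topological model structure such that
	\begin{itemize}
		\item the pushout product axiom holds and $\one$ is cofibrant,
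		\item $\langle i; j_1^{k_1},\ldots,j_r^{k_r} \rangle$ is a cofibration whenever $i,j_1,\ldots,j_r$ are cofibrations and $\Sigma$ acts freely on the target of $i$.
	\end{itemize}
\end{definition}

\begin{lemma}\label{lemmaacyclic}
	In the situation of Definition \ref{definitionnormed}, assume also that $i$ is a $G \times \Sigma$-homotopy equivalence. Then $\langle i; j_1^{k_1},\ldots,j_r^{k_r} \rangle$ is an acyclic cofibration.
\end{lemma}

\begin{proof}
	The map $i$ is the inclusion of an equivariant strong deformation retract. The deformation exhibits $i$ as a retract of $i \bx e$, where $e: \{1\} \to [0,1]$. Hence $\langle i; j_1^{k_1},\ldots,j_r^{k_r} \rangle$ is a retract of its own pushout product with $e$, which is an acyclic cofibration.
\end{proof}

We give orthogonal $G$-spectra the stable model structure of \cite[Section 1.2]{dhlps}, which presents genuine $G$-spectra. It is topological and monoidal, and its generating cofibrations are the maps
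\[
	G_+ \wedge_H F_U \wedge (S^{n-1} \to D^n)_+,
\]
where $H$ is a closed subgroup and $F_U$ is the free spectrum on an $H$-representation $U$. Its generating acyclic cofibrations are finite relative cell complexes. The model structure lifts to modules over a ring spectrum.

\begin{lemma}\label{lemmaexamples}
	The categories of $G$-spaces, of orthogonal $G$-spectra, and of modules over a commutative orthogonal $G$-ring spectrum $R$ are normed model categories.
\end{lemma}

\begin{proof}
	Only the second condition has to be checked. Let $j$ be a relative cell complex. Ordering the multisets of $k$ cells lexicographically exhibits $j^{\bx k}$ as a transfinite composite of pushouts of maps induced from Young subgroups, of the form $g_1^{\bx a_1} \bx \ldots \bx g_s^{\bx a_s}$ with $g_1,\ldots,g_s$ generating cofibrations. We filter $i$ by its cells as well. So we may assume that the $j_t$ are generating cofibrations, and that $i$ is the inclusion of the boundary of a compact $G \times \Sigma$-manifold on which $\Sigma$ acts freely.

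	Let $M$ be a compact $G$-manifold with corners and $\xi$ a Euclidean $G$-vector bundle on $M$. Let $M^{-\xi}$ be the orthogonal $G$-spectrum obtained by applying $U \mapsto F_U$ fibrewise and taking the Thom spectrum. Consider the class of maps $(\partial M)^{-\xi} \to M^{-\xi}$. It contains the generating cofibrations. It is closed under pushout products, because $F_U \wedge F_{U'} \cong F_{U \oplus U'}$, and under quotients by finite groups acting freely on $M$. Finally, $(M,\partial M)$ is a $G$-CW pair \cite{illman}, and $\xi$ is induced from an $H$-representation over each cell $G/H \times D^n$. So every map in the class is a cofibration.

	This settles the case of spectra. For $G$-spaces we omit the bundles, and for modules we apply the symmetric monoidal functor $R \wedge -$.
\end{proof}

From now on $\E$ is a normed model category.

\subsection{The Fulton--MacPherson and Swiss cheese operads}

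\begin{definition}\cite{getzlerjones,salvatore}
	For $l \geq 2$, let $\F_V(l)$ be the Fulton--MacPherson compactification of the space $\Conf_l(V)/(V \rtimes \R_{>0})$ of configurations modulo translations and dilations. Let $\F_V(0)$ and $\F_V(1)$ be points. Composition inserts an infinitesimal configuration, and composition with the nullary operation forgets a point. This is an operad in $G$-spaces. An \emph{$E_V$-algebra} is an algebra over $\F_V$ in $\E$.
\end{definition}

The comparison between $\F_V$ and the little disks operad in \cite{salvatore} is $O(V)$-equivariant, which justifies the name. Note that $G$ acts diagonally on $\F_V(l) \otimes A^{\otimes l}$. A finite $H$-subset $T \subset V$ gives a point of $\F_V(|T|)$ fixed by the graph of $H \to \Sigma_{|T|}$, and therefore an $H$-map $A^{\otimes T} \to A$. These maps are the norms of $A$.

\begin{definition}\cite{kontsevich,voronov}
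	For $2m+l \geq 2$, let $\SC_V(m,l)$ be the Fulton--MacPherson compactification of the space of configurations of $m$ \emph{inner points} in $V \times \R_{>0}$ and $l$ \emph{boundary points} in $V \times \{0\}$, modulo $V \rtimes \R_{>0}$. Let $\SC_V(0,0)$ and $\SC_V(0,1)$ be points. The \emph{Swiss cheese operad} $\SC_V$ has two colours, \emph{full} and \emph{half}. The operations with a full output have only full inputs and form the operad $\F_W$. The operations with a half output, $m$ full inputs and $l$ half inputs form the space $\SC_V(m,l)$.
\end{definition}

Note that $\SC_V(0,l) = \F_V(l)$. We will use the following standard facts. Applied to $W$ and $m=0$, they also describe $\F_W$.

\begin{proposition}\cite{kontsevichpoisson,lambrechtsvolic,sinha,voronov,willwacher}\label{propositionfaces}
	The space $\SC_V(m,l)$ is a compact manifold with corners whose interior is the open configuration space. The group $O(V) \times \Sigma_m \times \Sigma_l$ acts smoothly on it, and $\Sigma_m \times \Sigma_l$ acts freely. Its closed faces of codimension one are the images of the following composition maps, which are embeddings:
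	\begin{itemize}
		\item the \emph{full faces} $\SC_V(m-r+1,l) \times \F_W(r)$, one for each set of $r \geq 2$ inner points,
		\item the \emph{half faces} $\SC_V(m_1,l_1) \times \SC_V(m_2,l_2)$, where $m=m_1+m_2$ and $l=l_1+l_2-1$, neither factor is $\SC_V(0,1)$ and the second one is not $\SC_V(0,0)$.
	\end{itemize}
	Every point is, in a unique way, a composite of interior points along a tree. In particular, two distinct faces are either disjoint or meet in the image of the corresponding iterated composition.
\end{proposition}

The inclusion of an invariant union of faces is an equivariant cofibration. Indeed, the remaining strata can be attached in order of dimension, and \cite{illman} applies to each of them.

\subsection{Cell algebras}

In this subsection $\F$ is either $\F_V$ or $\F_W$. We also write $\F(-)$ for the free algebra functor, and $u_B: \one \to B$ for the unit of an algebra $B$.

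\begin{definition}
	Let $B$ be an $\F$-algebra, $j: X \to Y$ a cofibration and $f: X \to B$ a map in $\E$. We write $B \cup_f Y$ for the pushout of the algebras $B \leftarrow \F(X) \to \F(Y)$. A \emph{cell algebra} is obtained from the initial algebra $\one$ by a transfinite sequence of such pushouts. An algebra is \emph{good} if it is fibrant in $\E$ and its unit is a cofibration.
\end{definition}

\begin{lemma}\label{lemmacell}
	Let $D_{k,m} \subset \F(k+m)$ be the union of the faces on which some of the last $m$ points collide without any of the first $k$. The map $B \to B \cup_f Y$ is a transfinite composite of pushouts in $\E$ of the maps
	\begin{equation}\label{equationcells}
		\langle D_{k,m} \to \F(k+m); j^k, u_B^m \rangle, \qquad k \geq 1,\ m \geq 0.
	\end{equation}
	In particular it is a cofibration if $u_B$ is one, and the unit of a cell algebra is a cofibration.
\end{lemma}

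\begin{proof}
	The algebra $B \cup_f Y$ is a reflexive coequaliser
	\begin{equation}\label{equationcoequaliser}
		\F(Y \sqcup B \sqcup X \sqcup \F(B)) \rightrightarrows \F(Y \sqcup B) \to B \cup_f Y,
	\end{equation}
	and such coequalisers are computed in $\E$. The two parallel maps can be compared one input at a time. So a map $B \cup_f Y \to T$ in $\E$ is a family of $\Sigma_k \times \Sigma_m$-invariant maps
	\[
		\phi_{k,m}: \F(k+m) \otimes Y^{\otimes k} \otimes B^{\otimes m} \to T
	\]
	satisfying two conditions:
	\begin{itemize}
		\item[(C1)] inserting an operation of $\F$ whose inputs all lie in $B$ has the same effect as first evaluating this operation in $B$,
		\item[(C2)] restricting an input in $Y$ along $j$ has the same effect as restricting an input in $B$ along $f$.
	\end{itemize}
	The part with $k=0$ amounts to a map $B \to T$.

	Order the pairs $(k,m)$ lexicographically, and assign each instance of a condition to the largest pair occurring in it. The conditions assigned to $(k,m)$, for $k \geq 1$, prescribe $\phi_{k,m}$ in terms of earlier maps on three kinds of pieces:
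	\begin{itemize}
		\item on each face in $D_{k,m}$, by (C1) for an operation with at least two inputs,
		\item where an input in $B$ is the unit, by (C1) for the nullary operation,
		\item where an input in $Y$ comes from $X$, by (C2).
	\end{itemize}
	The source of \eqref{equationcells} is the quotient by $\Sigma_k \times \Sigma_m$ of these pieces glued along their pairwise overlaps. On an overlap, two reductions are available. Once one of them is made, the other is either trivial or an instance of a condition assigned to an earlier pair. Making both gives the same result in either order, by the associativity of composition in $\F$, including the nullary operation, and by the algebra axioms of $B$.

	So the prescriptions glue, naturally in $T$, and $\phi_{k,m}$ is an arbitrary extension along \eqref{equationcells}. We conclude by the Yoneda lemma.
\end{proof}

The next lemma shows that the restriction to good algebras is harmless.

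\begin{lemma}\label{lemmareplacement}
	In the three categories of Lemma \ref{lemmaexamples}, every $\F$-algebra is weakly equivalent to a good one.
\end{lemma}

\begin{proof}
	By the small object argument, every algebra receives an acyclic fibration from a cell algebra. This is enough for $G$-spaces, which are all fibrant. In the stable cases, we go on to attach generating acyclic cofibrations $j$, one at a time, until the result is fibrant. We must show that the maps \eqref{equationcells} are then acyclic. Their cofibres are
	\[
		Q(C) := \big(\F(k+m)/D_{k,m}\big) \wedge_{\Sigma_k \times \Sigma_m} \big( C^{\wedge k} \wedge (B/\one)^{\otimes m} \big),
	\]
	where $C$ is the cofibre of a generating acyclic cofibration of $G$-spectra.

	The spectrum $C$ is a finite cell complex with trivial homotopy groups. By induction over the cells of a finite complex $C'$, the colimit over the $G$-representations $U$ of the sets of homotopy classes of maps $C' \wedge F_U S^U \to C$ is trivial. Take $C'=C$. Then the canonical map $\lambda: C \wedge F_U S^U \to C$ is null-homotopic for $U$ large enough. Since $k \geq 1$, so is $Q(\lambda)$.

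	On the other hand, $Q(\lambda)$ is a stable equivalence. Indeed, over each equivariant cell of $\F(k+m)$ it is induced, from a closed subgroup $H$, from the smash product of a cofibrant object with the stable $H$-equivalence $F_{U^k} S^{U^k} \to \mathbb{S}$. Hence $Q(C)$ is stably trivial.
\end{proof}

\section{Actions and the Hochschild object}\label{sectionhochschild}

In this section and the next, $A$ is a good $E_V$-algebra.

\subsection{The space of actions}

\begin{definition}\cite{kontsevich}
	An \emph{action} of an $E_W$-algebra $B$ on $A$ is an $\SC_V$-algebra structure on $(B,A)$ which restricts to the given structures on $B$ and on $A$. Such an action is a family of maps
	\[
		\alpha_{m,l}: \SC_V(m,l) \otimes B^{\otimes m} \otimes A^{\otimes l} \to A.
	\]
	So the actions form a subspace $\Act(B,A)$ of a product of mapping spaces.
\end{definition}

The space $\Act(B,A)$ depends contravariantly and continuously on $B$. It takes filtered colimits to limits, since tensor powers preserve filtered colimits. The initial algebra $\one$ has exactly one action, which is given by forgetting the inner points.

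\begin{definition}\label{definitioncategory}
	The \emph{category of actions on $A$} is the following topological category. Its objects are the pairs $(B,\alpha)$, where $B$ is a fibrant cell $E_W$-algebra and $\alpha \in \Act(B,A)$. A morphism $(B,\alpha) \to (B',\alpha')$ is a map of algebras $\phi: B \to B'$ together with a Moore path from $\alpha$ to $\phi^*\alpha'$.
\end{definition}

\subsection{The Hochschild object}

Recall that an \emph{$A$-module} is an object $N$ with $\Sigma_l$-invariant maps $\F_V(1+l) \otimes N \otimes A^{\otimes l} \to N$ compatible with composition. Modules are the same as left modules over the enveloping algebra of $A$. To shorten the notation, let $P(l) := \SC_V(1,l)$.

\begin{definition}\label{definitionhochschild}
	Let $N$ be an $A$-module and $X \in \E$. An \emph{$X$-cochain} with values in $N$ is a family of $\Sigma_l$-invariant maps
	\[
		c_l: P(l) \otimes X \otimes A^{\otimes l} \to N, \qquad l \geq 0,
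	\]
	which is compatible with
	\begin{itemize}
		\item \emph{right composition}, that is the insertion of an operation of $\F_V$, possibly nullary, at a boundary point,
		\item \emph{left composition}, that is the insertion of $P(l)$ in an operation of $\F_V$.
	\end{itemize}
	Cochains are represented by an object $\Hoch(A,N)$, which is an equaliser of products of internal homs. The \emph{Hochschild object} of $A$ is $\Hoch(A) := \Hoch(A,A)$.
\end{definition}

The components $\alpha_{1,l}$ of an action of $B$ form a $B$-cochain. This defines a map
\[
	h_\alpha: B \to \Hoch(A),
\]
which is natural in $B$ and continuous in $\alpha$.

\begin{lemma}\label{lemmatower}
	The object $\Hoch(A,N)$ is the limit of a tower whose $l$-th map is a base change of the map obtained by applying the internal hom $\underline{\E}(-,N)$ to the cofibration
	\begin{equation}\label{equationhochschildcells}
		\langle \partial P(l) \to P(l); u_A^l \rangle.
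	\end{equation}
	In particular, $\Hoch(A)$ is fibrant.
\end{lemma}

\begin{proof}
	All the faces of $P(l)$ are half faces, and each is given by a left or a right composition. So $c_0,\ldots,c_{l-1}$ prescribe $c_l$ on $\partial P(l)$, and also where an input in $A$ is the unit. There is no other condition relating $c_l$ to these maps. The prescriptions agree on overlaps, as in the proof of Lemma \ref{lemmacell}.
\end{proof}

\subsection{Comparison with derived endomorphisms}

Let $\tilde{A}$ be the quotient of $\coprod_l P(l) \otimes_{\Sigma_l} A^{\otimes l}$ by the relations coming from right composition. Left composition makes it an $A$-module, and $\Hoch(A,N)$ is the object of module maps $\tilde{A} \to N$. Forgetting the inner point gives a map of modules $\pi: \tilde{A} \to A$.

\begin{lemma}\label{lemmaright}
	Let $D_l \subset P(l)$ be the union of the faces given by right composition. For $l \geq 2$, the inclusion $D_l \to P(l)$ is a $G \times \Sigma_l$-homotopy equivalence.
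\end{lemma}

\begin{proof}
	We use induction on $l$. By Proposition \ref{propositionfaces}, a point of $P(l)$ determines a partition of $\{1,\ldots,l\}$ into blocks of sizes $l_1,\ldots,l_r$. The point is then the composite of a unique point of $P(r) \setminus D_r$ with unique points of the spaces $\F_V(l_i)$. Let $P^r \subset P(l)$ be the subspace where there are at most $r$ blocks. We have
	\[
		P^1 = P(1) \times \F_V(l) \quad \text{and} \quad P^{l-1} = D_l.
	\]
	The inclusion $P^{r-1} \to P^r$ is a pushout of the disjoint union, over the partitions into $r$ blocks, of the maps $(D_r \to P(r)) \times \prod_i \F_V(l_i)$. By induction, $P^1 \to D_l$ is an equivariant homotopy equivalence.

	Now consider the maps $P^1 \to P(l) \to \F_V(l)$. Their composite is an equivariant homotopy equivalence, because $P(1)$ is the unit disk of $V$. On interiors, the second map is the projection
	\[
		\Conf_l(V) \cong V \times \R_{>0} \times \Conf_l(V)/(V \rtimes \R_{>0}) \to \Conf_l(V)/(V \rtimes \R_{>0}),
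	\]
	so it is an equivariant homotopy equivalence too. Hence so is $P^1 \to P(l)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{propositionderived}
	The module $\tilde{A}$ is a cell module and $\pi: \tilde{A} \to A$ is a weak equivalence. Therefore $\Hoch(A)$ is the derived object of endomorphisms of the $A$-module $A$.
\end{proposition}

\begin{proof}
	The tower of Lemma \ref{lemmatower} is natural in $N$. By the Yoneda lemma, $\tilde{A}$ is obtained from the initial module by attaching the free modules on the cofibrations \eqref{equationhochschildcells}.

	If we only take right compositions into account, the same argument builds $\tilde{A}$ in $\E$ by attaching the maps $\langle D_l \to P(l); u_A^l \rangle$. After the steps $l=0$ and $l=1$ we have
	\[
		\tilde{A}_1 = (P(1) \otimes A) \sqcup_{P(1) \otimes \one} \one.
	\]
	The centre $0$ of the disk $P(1)$ gives a map $A \to \tilde{A}_1$. It is a pushout of $\langle \{0\} \to P(1); u_A \rangle$, hence an acyclic cofibration. The later steps are acyclic cofibrations by Lemma \ref{lemmaright} and Lemma \ref{lemmaacyclic}. So $A \to \tilde{A}$ is a weak equivalence, and it is a section of $\pi$.
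\end{proof}

\section{The equivariant Swiss cheese conjecture}\label{sectionconjecture}

\subsection{A criterion for retracting onto faces}

\begin{lemma}\label{lemmacollar}
	Let $\Gamma$ be a compact Lie group acting smoothly on a compact manifold with corners $M$. Let $D$ be an invariant union of embedded closed faces of codimension one. Assume that there is an equivariant homeomorphism
	\[
		M \setminus D \cong N \times [0,\infty),
	\]
	where $\Gamma$ acts trivially on the half line. Then $D \to M$ is a $\Gamma$-homotopy equivalence.
\end{lemma}

\begin{proof}
	Using a partition of unity and averaging, choose an invariant vector field which points strictly inwards along the faces in $D$ and is tangent to the other faces. Its flow gives an equivariant open collar $D \times [0,1) \to M$. In particular, $M \setminus D \to M$ is an equivariant homotopy equivalence.

	Let $U_t$ be the image of $D \times (0,t)$. The complement of $U_{1/2}$ in $M \setminus D$ is compact. So it lies in $C \times [0,a]$, for some compact invariant subset $C \subset N$ and some $a \geq 0$. Let $U'$ be the complement of $C \times [0,a]$ in $M \setminus D$. Since $C \times [0,a]$ is compact, $U'$ contains $U_t$ for some $t<1/2$. We get inclusions
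	\[
		U_t \to U' \to U_{1/2} \to M \setminus D.
	\]
	The composite of the first two is an equivariant homotopy equivalence. So is the composite of the last two: translation along the half line preserves $U'$, and translation by $a+1$ maps all of $M \setminus D$ into $U'$. By the two out of six property, $U_{1/2} \to M \setminus D$ is an equivariant homotopy equivalence. The inclusion $U_{1/2} \to M$ is equivariantly homotopic to the projection onto $D$, which is itself an equivalence, followed by $D \to M$. This proves the lemma.
\end{proof}

\subsection{Shrinking the inner points}

\begin{definition}
	Let $D_{k,m,l} \subset \SC_V(k+m,l)$ be the union of all the half faces, and of the full faces indexed by subsets of the last $m$ inner points.
\end{definition}

\begin{lemma}\label{lemmashrinking}
	Assume that $k \geq 1$ and $k+m \geq 2$. Then $D_{k,m,l} \to \SC_V(k+m,l)$ is a $G \times \Sigma_k \times \Sigma_m \times \Sigma_l$-homotopy equivalence.
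\end{lemma}

\begin{proof}
	Let $n := k+m$ and let $M'$ be the complement of the half faces in $\SC_V(n,l)$. At a point of $M'$, the boundary points are distinct and the inner points lie in the open half space, where they may collide. There is a unique element of $V \rtimes \R_{>0}$ which moves the barycentre of the inner points to $(0,1)$. After this normalisation, the boundary points give an element $y \in \Conf_l(V)$.

	Since $n \geq 2$, the inner points are described by their \emph{shape} $\xi \in \F_W(n)$ and their \emph{size} $r \geq 0$. Indeed, blowing up the origin of $W^n/W$ gives the product of a sphere with a half line, and all the other diagonals are cones. Explicitly, let $x_1(\xi),\ldots,x_n(\xi) \in W$ be the underlying points of $\xi$, normalised by $\sum x_i = 0$ and $\sum |x_i|^2 = 1$. The inner points are then located at $(0,1) + r x_i(\xi)$.

	Let $-d(\xi)$ be the smallest of the last coordinates of the $x_i(\xi)$. The function $d$ is continuous, invariant and non-negative. The inner points lie in the open half space if and only if $r d(\xi) < 1$. So the formula
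	\[
		(\xi,r,y) \mapsto \left( \xi, y, \frac{r}{1 - r d(\xi)} \right)
	\]
	defines an equivariant homeomorphism
	\[
		M' \cong \F_W(n) \times \Conf_l(V) \times [0,\infty).
	\]

	The full face indexed by a proper subset of the inner points corresponds to the face of $\F_W(n)$ indexed by the same subset. As $k \geq 1$, all the full faces in $D_{k,m,l}$ are of this kind. Therefore
	\[
		\SC_V(n,l) \setminus D_{k,m,l} \cong (\F_W(n) \setminus D_{k,m}) \times \Conf_l(V) \times [0,\infty),
	\]
	and we can apply Lemma \ref{lemmacollar}.
\end{proof}

\subsection{Extending an action along a cell}

\begin{proposition}\label{propositionextension}
	Let $B$ be an $E_W$-algebra whose unit is a cofibration, $j: X \to Y$ a cofibration and $f: X \to B$ a map in $\E$. Then the restriction map
	\begin{equation}\label{equationrestriction}
		\Act(B \cup_f Y, A) \to \Act(B,A) \times_{\Map(X,\Hoch(A))} \Map(Y,\Hoch(A))
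	\end{equation}
	is an acyclic Serre fibration.
\end{proposition}

\begin{proof}
	An action of a free algebra $\F_W(T)$ is determined by its restriction to $T$. This restriction is any family of invariant maps $\SC_V(m,l) \otimes T^{\otimes m} \otimes A^{\otimes l} \to A$ which extends the structure of $A$ and is compatible with composition at the boundary points. Tensor powers preserve the reflexive coequaliser \eqref{equationcoequaliser}. It follows that an action of $B \cup_f Y$ is a family of $\Sigma_k \times \Sigma_m \times \Sigma_l$-invariant maps
	\[
		\alpha_{k,m,l}: \SC_V(k+m,l) \otimes Y^{\otimes k} \otimes B^{\otimes m} \otimes A^{\otimes l} \to A,
	\]
	where the $\alpha_{0,0,l}$ are the structure maps of $A$. The family must satisfy (C1), (C2) and
	\begin{itemize}
		\item[(C3)] inserting an operation at a boundary point has the same effect as first evaluating this operation in $A$.
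	\end{itemize}

	Order the triples $(k,m,l)$ lexicographically, and assign each instance of a condition to the largest triple occurring in it. The triples $(0,m,l)$ and $(1,0,l)$ form an initial segment. The conditions assigned to the former say that we have an action of $B$. The conditions assigned to the latter say that we have a $Y$-cochain whose restriction to $X$ is induced by this action. So the space of partial families on this initial segment is the target of \eqref{equationrestriction}.

	Let $(k,m,l)$ be any later triple, so that $k \geq 1$ and $k+m \geq 2$. The conditions assigned to it prescribe $\alpha_{k,m,l}$ on the following pieces:
	\begin{itemize}
		\item on the full faces in $D_{k,m,l}$, and where an input in $B$ is the unit, by (C1), in terms of maps with the same $k$ and a smaller $m$,
		\item where an input in $Y$ comes from $X$, by (C2), in terms of $\alpha_{k-1,m+1,l}$,
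		\item where an input in $A$ is the unit, by (C3), in terms of $\alpha_{k,m,l-1}$,
		\item on the half faces, by (C3), in terms of the maps attached to the two factors of the face.
	\end{itemize}
	In the last case, both factors come earlier than $(k,m,l)$. This is clear for a factor which misses an inner point. If a factor contains all the inner points, then the other one has at least two boundary points, so the former has fewer than $l$.

	Two faces overlap along an iterated composition, by Proposition \ref{propositionfaces}. As in the proof of Lemma \ref{lemmacell}, the two reductions available on an overlap of any two pieces can be made in either order, using conditions assigned to earlier triples. The results agree by the associativity of composition in $\SC_V$. So the earlier maps determine, continuously, a map to $A$ from the source of
	\begin{equation}\label{equationactioncells}
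		\langle D_{k,m,l} \to \SC_V(k+m,l); j^k, u_B^m, u_A^l \rangle,
	\end{equation}
	and $\alpha_{k,m,l}$ is an arbitrary extension of this map along \eqref{equationactioncells}.

	By Lemma \ref{lemmashrinking} and Lemma \ref{lemmaacyclic}, the map \eqref{equationactioncells} is an acyclic cofibration. Since $A$ is fibrant, forgetting $\alpha_{k,m,l}$ is a base change of an acyclic Serre fibration. The map \eqref{equationrestriction} is the composite of the resulting transfinite tower, so it is an acyclic Serre fibration as well.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{theoremmain}
	Let $G$ be a compact Lie group, $V$ a non-zero orthogonal representation of $G$, and $A$ a good $E_V$-algebra in a normed model category. There is a fibrant cell $E_{V \oplus \R}$-algebra $Z$ with an action $\zeta$ on $A$ such that:
	\begin{enumerate}
		\item the map $h_\zeta: Z \to \Hoch(A)$ is an acyclic fibration,
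		\item for every cell $E_{V \oplus \R}$-algebra $B$, the map
		\[
			\Map_{E_{V \oplus \R}}(B,Z) \to \Act(B,A), \qquad \phi \mapsto \phi^* \zeta,
		\]
		is a weak homotopy equivalence.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Let $H := \Hoch(A)$. We run the small object argument, carrying an action along. Let $Z_0 := \one$, with its unique action. Assume that we have a cell algebra $Z_\beta$ with an action $\zeta_\beta$. Let $j: X \to Y$ be the coproduct of generating cofibrations indexed by all the lifting problems against $h_{\zeta_\beta}$. It comes with maps $f: X \to Z_\beta$ and $g: Y \to H$. Put $Z_{\beta+1} := Z_\beta \cup_f Y$. By Lemma \ref{lemmacell} and Proposition \ref{propositionextension}, $\zeta_\beta$ extends to an action $\zeta_{\beta+1}$ such that $h_{\zeta_{\beta+1}}$ restricts to $g$ on $Y$. At limit ordinals we take the colimit.

	The maps $Z_\beta \to Z_{\beta+1}$ are cofibrations in $\E$. So, at a sufficiently large regular cardinal, we reach a pair $(Z,\zeta)$ for which $h_\zeta$ has the right lifting property with respect to the generating cofibrations. This proves (1). Moreover $Z$ is fibrant, by Lemma \ref{lemmatower}.

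	We prove (2) by induction over the cells of $B$. For $B=\one$, both spaces are points. Assume that (2) holds for $B$, and let $B' := B \cup_f Y$. We drop the subscript from the spaces of algebra maps, and consider
	\begin{align*}
		\Map(B',Z) &\to \Map(B,Z) \times_{\Act(B,A)} \Act(B',A) \\
		&\to \Map(B,Z) \times_{\Map(X,H)} \Map(Y,H).
	\end{align*}
	The second map is a base change of \eqref{equationrestriction}. The composite is a base change of
	\[
		\Map(Y,Z) \to \Map(X,Z) \times_{\Map(X,H)} \Map(Y,H),
	\]
	which is an acyclic fibration by (1). So the first map is a weak equivalence.

	The map $\Act(B',A) \to \Act(B,A)$ is a fibration, by Proposition \ref{propositionextension} and because $H$ is fibrant. Hence the projection from the middle term to $\Act(B',A)$ is a weak equivalence, being the base change of a weak equivalence along a fibration. This gives (2) for $B'$. Finally, $\Map(B',Z) \to \Map(B,Z)$ is also a fibration. So at a limit ordinal we compare the limits of two towers of fibrations, and we get a weak equivalence again.
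\end{proof}

\begin{corollary}\label{corollaryterminal}
	The derived object of endomorphisms of the $A$-module $A$ is weakly equivalent to the $E_{V \oplus \R}$-algebra $Z$. The pair $(Z,\zeta)$ is homotopy terminal in the category of actions on $A$.
\end{corollary}

\begin{proof}
	The first assertion combines Proposition \ref{propositionderived} with Theorem \ref{theoremmain} (1). The space of morphisms $(B,\alpha) \to (Z,\zeta)$ is the homotopy fibre over $\alpha$ of the map in Theorem \ref{theoremmain} (2). So it is weakly contractible.
\end{proof}

By Lemma \ref{lemmaexamples} and Lemma \ref{lemmareplacement}, this applies, after replacement, to every $E_V$-algebra in $G$-spaces, in genuine $G$-spectra, or in modules over a commutative $G$-ring spectrum. In particular, the Hochschild object has a norm $Z^{\otimes T} \to Z$ for every closed subgroup $H \subset G$ and every finite $H$-subset $T \subset V \oplus \R$.

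\section{Real topological Hochschild cohomology}\label{sectionreal}

In this section $G=C_2$ and $\E$ is the category of orthogonal $C_2$-spectra. We write $\sigma$ for the sign representation and $\rho = \sigma \oplus \R$ for the regular representation.

\subsection{Ring spectra with anti-involution}

\begin{definition}\cite{dmpr}
	A \emph{ring spectrum with anti-involution} is an orthogonal ring spectrum $A$ with an involution which preserves the unit and reverses the multiplication.
\end{definition}

Equivalently, $A$ is an algebra over the associative operad $\pi_0 \F_\sigma$, on which $C_2$ acts by reversing linear orders. In particular, it is an $E_\sigma$-algebra. Every ring spectrum with anti-involution is weakly equivalent to a good one. This follows from the proof of Lemma \ref{lemmareplacement}, with \eqref{equationcells} replaced by the usual filtration of a pushout of monoids, whose steps are the maps $j^{\bx k} \wedge B^{\wedge (k+1)}$.

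\begin{definition}
	Let $A$ be a good ring spectrum with anti-involution. Its \emph{Real topological Hochschild cohomology} is the totalisation
	\[
		\THC(A) \subset \prod_{l \geq 0} F(\Delta^l_+ \wedge A^{\wedge l}, A)
	\]
	of the Hochschild cosimplicial spectrum. Here $\Delta^l = \{0 \leq t_1 \leq \ldots \leq t_l \leq 1\}$. The group $C_2$ acts on $\Delta^l$ by $t_i \mapsto 1-t_{l+1-i}$, on $A^{\wedge l}$ by reversing the factors and applying the involution, and on function spectra by conjugation.
\end{definition}

In other words, $\THC(A)$ is the $C_2$-spectrum of maps from the two-sided bar construction $B(A,A,A)$ to $A$ which are linear over the norm $N_e^{C_2} A = A \wedge A^{op}$. It is the cohomological counterpart of Real topological Hochschild homology \cite{dmpr}.

\subsection{The Real Deligne conjecture}

\begin{lemma}\label{lemmareal}
	There is a stable equivalence of $C_2$-spectra $\THC(A) \to \Hoch(A)$.
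\end{lemma}

\begin{proof}
	We use Kontsevich's angle map \cite{kontsevichpoisson}. Represent an interior point of $P(l)$ with its inner point at $(0,1)$. Record the order of the boundary points $y_1,\ldots,y_l$, together with the numbers
	\[
		\frac{1}{2} + \frac{1}{\pi} \arctan y_i.
	\]
	These numbers only depend on the directions from the inner point to the boundary points. So we get a continuous $C_2 \times \Sigma_l$-equivariant map
	\[
		\theta_l: P(l) \to \Sigma_l \times \Delta^l.
	\]
	It sends the boundary to the boundary and is a homeomorphism on interiors.

	Under $\theta$, a right composition repeats a coordinate, or deletes it if the operation is nullary. A left composition adds coordinates equal to $0$ or $1$. So the relations defining the totalisation imply those of Definition \ref{definitionhochschild}, and precomposition with $\theta$ gives a map $\THC(A) \to \Hoch(A)$.

	This map is the limit of a map from the totalisation tower to the tower of Lemma \ref{lemmatower}. Both are towers of fibrations, because $A$ is good. As $\theta_l$ is a relative homeomorphism, it identifies the $l$-th fibres of both towers with
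	\[
		F\big( (\Delta^l/\partial \Delta^l) \wedge (A/\mathbb{S})^{\wedge l}, A \big).
	\]
	By the five lemma we have a stable equivalence at each stage, and hence on the limits.
\end{proof}

\begin{theorem}\label{theoremreal}
	Let $A$ be a good ring spectrum with anti-involution. Then $\THC(A)$ is equivalent, as a genuine $C_2$-spectrum, to an $E_\rho$-ring. This $E_\rho$-ring acts on $A$, and it is homotopy terminal among the $E_\rho$-rings acting on $A$.
\end{theorem}

\begin{proof}
	Combine Lemma \ref{lemmareal} with Theorem \ref{theoremmain} and Corollary \ref{corollaryterminal}, for $V=\sigma$.
\end{proof}

\begin{remark}
	The direction added in Theorem \ref{theoremmain} has to be the trivial one. Take $V=\R$ and let $A$ be a good model of the idempotent ring $C_2$-spectrum $\Sigma^\infty \tilde{E}C_2$. Then $\Hoch(A) \simeq A$ is non-trivial, while its underlying spectrum is contractible. It cannot be an $E_{\R \oplus \sigma}$-ring. Indeed, the unit of such a ring factors through the norm of its underlying spectrum, so the ring would be trivial.
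\end{remark}

\end{document}
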